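# Einstein–Yang–Mills solitons and black holes with prescribed nodes for every compact semisimple gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact connected semisimple Lie group of rank $\ell$. For every $\ell$-tuple of nonnegative integers we construct a smooth, static, asymptotically flat solution of the Einstein–Yang–Mills equations on $\mathbb R^4$, of finite mass, whose $\ell$ gauge amplitudes have those numbers of zeros. Infinitely many of these solutions have holonomy group $G$. We also construct black holes with arbitrary node numbers, arbitrary abelian magnetic charge $Q\ge0$ and arbitrary positive horizon radius $r_h\ge Q$.

## 1. Introduction

### 1.1 Previous results

Bartnik and McKinnon [1] numerically found *solitons*, that is, smooth static asymptotically flat solutions, of the $SU(2)$ Einstein–Yang–Mills (EYM) equations. Smoller, Wasserman, Yau and McLeod [2] proved that one exists. The best later existence results known to me are the following.

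* **$SU(2)$.** There are solitons with any number of nodes, and black holes with any number of nodes and any horizon radius. This is due to Smoller–Wasserman [3], Smoller–Wasserman–Yau [4] and Breitenlohner–Forgács–Maison [5].
* **Black holes for $SU(\ell+1)$.** Mavromatos and Winstanley [9] obtain solutions for infinitely many node vectors. They expect every vector $n_1\le\dots\le n_\ell$ to occur, and state that they cannot prove it. For $SU(3)$, Ruan [10] obtains infinitely many black holes, and all node pairs when the horizon is not too small.
* **Solitons in higher rank, and general groups.** Künzle [6] and Oliynyk–Künzle [7, 8] prove local existence and describe the asymptotics of global solutions. The solitons known to exist in that work are rescaled embeddings of $SU(2)$ solitons. Other solitons, and charged and extremal black holes, were found numerically for small unitary groups [6, 11].

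There are also existence theorems with a negative cosmological constant, such as [12], but those solutions are not asymptotically flat.

### 1.2 The equations

Fix any invariant inner product on the Lie algebra $\mathfrak g$ of $G$. The EYM equations are
$$R_{\mu\nu}=2\langle F_{\mu\alpha},F_\nu{}^\alpha\rangle-\tfrac12g_{\mu\nu}\langle F_{\alpha\beta},F^{\alpha\beta}\rangle,\qquad D^\mu F_{\mu\nu}=0 .$$
Choose Chevalley generators $e_j^\pm,h_j$ of $\mathfrak g_{\mathbb C}$, with $[e_j^+,e_k^-]=\delta_{jk}h_j$ and $[h_k,e_j^\pm]=\pm c_{jk}e_j^\pm$, such that
$$X_j=-\tfrac i2(e_j^++e_j^-),\qquad Y_j=-\tfrac12(e_j^+-e_j^-),\qquad Z_j=-\tfrac i2h_j$$
lie in $\mathfrak g$. Then
$$\begin{gathered}{}[Z_k,X_j]=\tfrac12c_{jk}Y_j,\qquad [Z_k,Y_j]=-\tfrac12c_{jk}X_j,\\ [X_j,Y_k]+[X_k,Y_j]=2\delta_{jk}Z_j,\qquad [X_j,X_k]+[Y_j,Y_k]=0 .\end{gathered}\tag{1}$$
Write the sum of the positive coroots as $\sum\lambda_jh_j$. Then $\lambda_j>0$ and $\sum_kc_{jk}\lambda_k=2$. For real functions $u_1(r),\dots,u_\ell(r)$ put
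$$X=\sum\sqrt{\lambda_j}\,u_jX_j,\qquad Y=\sum\sqrt{\lambda_j}\,u_jY_j,\qquad Z=\sum\lambda_jZ_j .$$
The *principal* spherically symmetric ansatz is
$$g=-S^2N\,dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad \mathcal A=X\,d\theta+(Y\sin\theta+Z\cos\theta)\,d\phi ,\tag{2}$$
with $N,S$ functions of $r$. Its curvature has components
$$F_{r\theta}=X',\qquad F_{r\phi}=Y'\sin\theta,\qquad F_{\theta\phi}=-H\sin\theta,\qquad\text{where } H=\sum\lambda_j(1-u_j^2)Z_j .$$
We also allow a Maxwell field $Q\sin\theta\,d\theta\wedge d\phi$ with $Q\ge0$. The case $Q=0$ is pure EYM theory with group $G$.

Set $a_j=\lambda_j|Z_j|^2$ and $B_{jk}=\lambda_j\lambda_k\langle Z_j,Z_k\rangle=\frac12a_jc_{jk}\lambda_k$. Thus:

> **(H)** $B$ is symmetric and positive definite, $B_{jk}\le0$ for $j\ne k$, and $\sum_kB_{jk}=a_j>0$.

Define $\|v\|^2=\sum a_jv_j^2$ and
$$q_j(u)=\frac1{a_j}\sum_kB_{jk}(1-u_k^2),\qquad U(u)=\sum_{j,k}B_{jk}(1-u_j^2)(1-u_k^2),\qquad W=U+Q^2 .$$
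By the standard reduction [7, §3], the field equations for (2) are
$$(rN)'=1-2N\|u'\|^2-\frac W{r^2},\qquad \frac{S'}S=\frac{2\|u'\|^2}r,\qquad (SNu_j')'+\frac{S\,q_ju_j}{r^2}=0 .\tag{3}$$
For $\ell=1$, $a_1=1$ and $Q=0$ this is the system studied in [2].

### 1.3 Results

**Theorem A.** *Let $G$ be compact, connected and semisimple of rank $\ell$. Let $n_1,\dots,n_\ell$ be nonnegative integers, and let $r_h\ge Q\ge0$. Then (3) has an analytic solution on $(r_h,\infty)$ with $N,S>0$ and $|u_j|\le1$, such that each $u_j$ has exactly $n_j$ zeros. For some finite $M$, as $r\to\infty$,*
$$\begin{gathered}N=1-\frac{2M}r+\frac{Q^2}{r^2}+O(r^{-4}),\qquad S=1+O(r^{-4}),\\ u_j=(-1)^{n_j}+O(r^{-1}),\qquad u_j'=O(r^{-2}).\end{gathered}\tag{4}$$
*At the inner end the following holds.*

**(a) Solitons.** *If $r_h=Q=0$, the metric and, after a change of gauge, the connection extend to a $C^\infty$ solution on $\mathbb R^4$.*

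**(b) Black holes.** *If $r_h>Q$, then $N,S,u$ extend analytically to $r=r_h$, with $N(r_h)=0<N'(r_h)$ and $S(r_h)>0$.*

**(c) Extremal black holes.** *If $r_h=Q>0$, then as $r\downarrow Q$ we have $N\sim(r-Q)^2/Q^2$ and $u_j\to1$, and $S$ has a positive limit.*

**Theorem B.** *If the $n_j$ are positive and pairwise distinct, the connection $\mathcal A$ of Theorem A has holonomy group $G$. In particular, every compact connected semisimple Lie group is the holonomy group of infinitely many EYM solitons.*

The range $r_h\ge Q$ is sharp. Indeed $(rN)'<0$ wherever $r<Q$ and $N\ge0$, so $rN$ cannot increase from zero there.

The case $\ell=1$, $Q=0$ of Theorem A is known [2–5], as are the partial results on black holes listed above. To my knowledge, the following are new:

* the existence of solitons not embedded from $SU(2)$, for any simple group of rank at least two, including $SU(3)$;
* the realization of every node vector, for every group and every horizon radius, which proves the expectation stated in [9] and removes the restriction in [10];
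* the corresponding result for charged and extremal black holes.

No claim is made about uniqueness, stability, or extension across the degenerate horizon in (c).

**Method.** We shoot from a horizon to a Neumann condition at a distant point. A bound on the node numbers prevents every loss of compactness (§4). We can therefore deform both the gravitational coupling and the off-diagonal part of $B$ to zero, and compute a Brouwer degree (§5). Solitons and extremal black holes then arise as limits $r_h\downarrow Q$ (§7).

The variables of §2, the energy function and the estimate for $\kappa+\nu$ come from [5]; see also [8, 9]. Rotation angles are used in [3, 4], the maximum principle for $|u_j|$ in [6, 7], and topological shooting in higher rank in [9, 10]. Everything we need about (3) is proved below.

## 2. An autonomous system

The matrices $B^s=(1-s)\operatorname{diag}(a_j)+sB$, $0\le s\le1$, all satisfy (H) with the same $a_j$. In §§2–5 we allow any $B^s$ in place of $B$. Constants are uniform in $s$. By (H),
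$$U\ge c\sum(1-u_j^2)^2,\qquad\text{and}\qquad q_j(u)\ge1\ \text{ whenever }u_j=0.\tag{5}$$

A dot denotes $d/d\tau$. Put $K=\|\dot u\|^2$ and $p=\kappa-2\nu$. For the *state* $\xi=(z,\nu,\kappa,u,\dot u)$ consider the polynomial system
$$\dot z=-2\nu z,\qquad \dot\nu=1-zW-\kappa\nu,\qquad \dot\kappa=1-\kappa^2+2zK,\qquad \ddot u_j+p\dot u_j+q_ju_j=0,\tag{6}$$
with the constraint
$$D:=2\kappa\nu-1-\nu^2-z(2K-W)=0.\tag{7}$$
Since $\partial U/\partial u_j=-4a_jq_ju_j$, the energy $E=2K-U$ satisfies
$$\dot E=-4pK.\tag{8}$$
From (6) and (8) one computes $\dot D=-2\kappa D$. From now on, "solution" means a solution of (6) and (7).

Let $V=\exp\int(\kappa-\nu)\,d\tau$. Every solution satisfies
$$\dot\nu=(\kappa-\nu)\nu-2zK,\qquad\text{that is,}\qquad (\nu/V)^{\cdot}=-2zK/V.\tag{9}$$
It also satisfies
$$(\kappa-1)^{\cdot}=-(\kappa+1)(\kappa-1)+2zK,\qquad (1-\nu)^{\cdot}=-(1-\nu)+(\kappa-1)\nu+zW.\tag{10}$$

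Where $z,\nu>0$, set
$$r=z^{-1/2},\qquad N=\nu^2,\qquad S=V/\nu.\tag{11}$$
Then $\dot r=r\nu$, and (3) holds. Its first equation is the sum of the two formulas for $\dot\nu$, its second is (9), and its third is the last equation of (6).

We call a solution *admissible* on an interval if $z\ge0$, $0\le\nu\le1\le\kappa$ and all $|u_j|\le1$ there.

We use three elementary facts.

**(F1)** Let $v\not\equiv0$ solve $\ddot v+p\dot v+qv=0$, and write $(v,-\dot v)=R(\cos\alpha,\sin\alpha)$. Then
$$\dot\alpha=\sin^2\alpha-p\sin\alpha\cos\alpha+q\cos^2\alpha .$$
So $\dot\alpha=1$ at each zero of $v$. Where $|p|\le\frac54$ and $q\ge\frac34$ we have $\dot\alpha\ge\frac18$, so $v$ vanishes in every closed subinterval of length $8\pi$.

**(F2)** If $|p|\le5$ on a unit interval $I$, then
$$\sup_I|\dot v|\le e^5\big(\operatorname{osc}_Iv+\sup_I|\ddot v+p\dot v|\big).$$
To see this, integrate from a point given by the mean value theorem.

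**(F3)** If $\varphi\ge0$ is $\Lambda$-Lipschitz on a unit interval and has integral at most $\eta\le1$ there, then $\varphi\le(1+\Lambda)\sqrt\eta$. To see this, average over subintervals of length $\sqrt\eta$. In particular, a nonnegative integrable Lipschitz function on a half-line tends to zero.

## 3. Solutions starting at a horizon

**Lemma 1.** *For $s\in[0,1]$, $\gamma\ge0$ and $b\in\mathbb R^\ell$ there is a solution for small $\tau>0$ of the following form. The functions $z,u$ are even and analytic at $0$, with $z(0)=\gamma$ and $u(0)=b$. The function $\nu$ is odd and analytic. Finally $\kappa=\dot y/y$, with $y$ odd and analytic and $\dot y(0)=1$. These functions depend continuously on $(s,\gamma,b)$.*

*Proof.* Consider pairs $(\nu,v)$ of odd holomorphic functions on $|\tau|<\delta$ with values in $\mathbb C\times\mathbb C^\ell$, real on the real axis and of supremum norm at most $1$. Given such a pair, put
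$$\sigma=\int_0^\tau\nu,\qquad z=\gamma e^{-2\sigma},\qquad u=b+\int_0^\tau v .$$
Let $y$ solve $\ddot y=(1+2z\sum a_jv_j^2)y$ with $y(0)=0$ and $\dot y(0)=1$. Then $y/\tau=1+O(\delta^2)$ is even and has Lipschitz dependence on $(\nu,v)$.

The right sides of
$$\nu=\frac1y\int_0^\tau y\,(1-zW),\qquad v_j=-\frac{e^{2\sigma}}y\int_0^\tau ye^{-2\sigma}q_ju_j\tag{12}$$
are odd. Their size and their Lipschitz constant in $(\nu,v)$ are $O(\delta)$, uniformly for bounded parameters. For small $\delta$ the contraction principle gives a fixed point, continuous in the parameters, and this solves (6). Since $y^2D$ is constant and $D$ is bounded near $0$, we have $D=0$. ∎

We continue this *horizon solution* by the regular system (6). The parameters for which it exists on $[0,T]$ form a relatively open set, on which it varies continuously.

**Lemma 2.** *Suppose a horizon solution exists on $[0,T]$, where $T\ge2$, and satisfies $\nu\ge0$ and $|u_j|\le1$ for all $j$. Then it is admissible, and*
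$$z\le\gamma,\qquad \kappa+\nu\le2\coth(\tau/2),\qquad |\dot u_j|\le C_0,\tag{13}$$
*where $C_0$ does not depend on $s,\gamma,b,T$. If $b_j=0$, then $u_j\equiv0$.*

*Proof.* Clearly $0\le z\le\gamma$. Since $\kappa\to+\infty$ at $0$, (10) gives $\kappa\ge1$. Then $\dot\nu\le1-\nu$, so $\nu\le1$. By (6) and (9),
$$(\kappa+\nu)^{\cdot}=1-\kappa^2+\kappa\nu-\nu^2\le1-\tfrac14(\kappa+\nu)^2 .$$
Compare with $2\coth((\tau-\varepsilon)/2)$ and let $\varepsilon\downarrow0$ to get the second bound in (13).

It follows that $|p|\le5$ on $[1,T]$, where (F2) bounds $\dot u_j$. On $[0,1]$ we use (12). As $y$ increases and $\nu\le1$, it gives $|\dot u_j(\tau)|\le e^2\int_0^\tau|q_ju_j|$. This completes (13), and with Gronwall's inequality it proves the last assertion. ∎

For bounded $\gamma$, (13) confines the state to a compact set on each interval $[\delta,T]$ with $\delta>0$. This has the following consequence.

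**Closedness.** If horizon solutions are admissible on $[0,T]$ and their parameters converge, then the solution with the limiting parameters exists and is admissible on $[0,T]$.

## 4. Bounded node numbers give compactness

**Proposition 3.** *Let $\xi^i$ be admissible solutions on $[\tau_0,T_i]$, with parameters $s_i\to s$ and with values in a fixed bounded set. Here $T_i\to\infty$, and $T_i=\infty$ is allowed. Assume that:*

* *$\xi^i\to\xi$ locally uniformly on $[\tau_0,\infty)$, and $Q^2z(\tau_0)<1$;*
* *$\dot u^i(T_i)=0$, understood as a limit if $T_i=\infty$;*
* *each $u^i_j$ has at most $n_j$ zeros.*

*Then $\xi(\tau)\to(0,1,1,u^*,0)$ as $\tau\to\infty$, with $u^*\in\{\pm1\}^\ell$. Moreover, there is $\tau_1$ such that, for all large $i$ and all $j$,*
$$\nu^i\ge\tfrac12\quad\text{and}\quad|u_j^i|\ge\tfrac12\qquad\text{on }[\tau_1,T_i].\tag{14}$$

*Proof.* The states are bounded and (6) is polynomial, so derivatives of each order are uniformly bounded.

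*Step 1: $\xi$ converges.* The function $z$ decreases to a limit $z^*\ge0$.

If $z^*=0$, then (10) gives $\kappa\to1$ and $\nu\to1$, so $p\to-1$. Since $E$ is bounded, (8) gives $\int K<\infty$, and so $K\to0$.

If $z^*>0$, then $\int\nu<\infty$, and (9) gives $\int K<\infty$. Hence $\nu,K\to0$. By (10), $\kappa\to1$, so $p\to1$. By (7), $W\to1/z^*>Q^2$, so $U$ has a positive limit.

In both cases $\dot u\to0$. As $\ddot u$ is Lipschitz, also $\ddot u\to0$, and therefore $q_ju_j\to0$ for every $j$.

The set $\{u:q_ju_j=0\text{ for all }j\}$ is finite. Indeed, once the vanishing coordinates are chosen, the squares of the others solve a linear system whose matrix is a principal submatrix of $B^s$. Hence $u$ converges to a point $u^*$ of this set.

*Step 2: no coordinate of $u^*$ vanishes.* Suppose $u_j^*=0$. Then $q_j(u^*)\ge1$ by (5), and $|p|\to1$ by Step 1. Fix a sufficiently distant interval of length $8\pi(n_j+2)$. On it, $|p^i|\le\frac54$ and $q_j(u^i)\ge\frac34$ for large $i$. By (F1), $u_j^i$ has more than $n_j$ zeros, a contradiction.

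Therefore $q_j(u^*)=0$ for all $j$. This gives $u^*\in\{\pm1\}^\ell$ and $U(u^*)=0$, which excludes $z^*>0$. The first assertion follows.

*Step 3: no zeros escape to infinity.* Let $\eta>0$ be small. Choose $\tau_1$ so that, for all large $i$, the quantities $z$, $\kappa-1$, $1-\nu$ and $U$ of $\xi^i$ are less than $\eta$ at $\tau_1$. We work with $\xi^i$ on $[\tau_1,T_i]$ and drop the index.

Here $z\le\eta$, so (10) gives $\kappa-1\le C\eta$ and $1-\nu\le C\eta$. For small $\eta$ it follows that $\nu\ge\frac12$ and $p\le-\frac12$. Thus $\dot E\ge2K$.

Now $E(\tau_1)\ge-\eta$, and the boundary condition gives $E(T_i)\le0$. Hence
$$-\eta\le E\le0,\qquad \int_{\tau_1}^{T_i}K\le\eta/2 .$$
By (F3), $K\le C\sqrt\eta$, and so $U=2K-E\le C\sqrt\eta$. For small $\eta$, (5) gives (14). ∎

## 5. The degree argument

Fix $n_1,\dots,n_\ell$ and $r_h>Q$. For $(s,b)\in[0,1]\times(0,\infty)^\ell$, take the horizon solution with matrix $B^s$ and $\gamma=s/r_h^2$. Note that $Q^2\gamma<1$.

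Let $\Omega_T$ be the relatively open set of those $(s,b)$ for which this solution exists on $[0,T]$ and $\nu(T)>0$. Let $\alpha_j$ be the angle of $u_j$ from (F1), with $\alpha_j(0)=0$. Define the continuous map
$$\Phi_T:\Omega_T\to\mathbb R^\ell,\qquad \Phi_T(s,b)=\big(\pi n_j-\alpha_j(T)\big)_{j=1}^\ell ,$$
and let $\mathcal Z_T$ be its zero set. By (F1), a point of $\Omega_T$ lies in $\mathcal Z_T$ exactly when $\dot u(T)=0$ and each $u_j$ has $n_j$ zeros in $[0,T]$.

**Step 1: solutions in $\mathcal Z_T$ are admissible.** By (9), $\nu/V$ is nonincreasing, so $\nu>0$ on $(0,T]$.

Suppose that $m=\max_{j,\tau}|u_j(\tau)|>1$, and consider an index $j$ and a point where this maximum is attained. There, by (H),
$$q_j\le a_j^{-1}\sum_kB^s_{jk}(1-m^2)=1-m^2<0 .$$
Also $\dot u_j=0$ there, even if the point is $0$ or $T$. Hence $\ddot u_j=-q_ju_j$ if the point is positive, and $\ddot u_j=-\frac12q_ju_j$ by (12) if it is $0$. In either case $u_j\ddot u_j>0$, which contradicts maximality. So $|u_j|\le1$, and Lemma 2 applies.

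**Step 2: $\mathcal Z_T$ is compact for large $T$.** We claim that there are $T_0$ and $c>0$ such that
$$\min_jb_j\ge c\quad\text{and}\quad\nu(T)\ge\tfrac12\qquad\text{whenever }T\ge T_0\text{ and }(s,b)\in\mathcal Z_T.\tag{15}$$
Otherwise there are $T_i\to\infty$ and $(s_i,b^i)\in\mathcal Z_{T_i}$ such that, for each $i$, either $\min_jb_j^i<1/i$ or $\nu^i(T_i)<\frac12$. Pass to a subsequence with $(s_i,b^i)\to(s,b)\in[0,1]\times[0,1]^\ell$. By closedness, the limiting solution is admissible on $[0,\infty)$.

Proposition 3 applies with $\tau_0=1$. It gives $\nu^i(T_i)\ge\frac12$ for large $i$. It also shows that no limiting $u_j$ vanishes identically, so every $b_j>0$ by Lemma 2. This contradiction proves (15).

By (15) and closedness, $\mathcal Z_T$ is a compact subset of $\Omega_T$ for $T\ge T_0$.

**Step 3: the degree is one.** The Brouwer degree is invariant under a homotopy that is defined on a relatively open subset of $[0,1]\times\mathbb R^\ell$ and has compact zero set. So the degree of $\Phi_T(s,\cdot)$ at $0$ does not depend on $s$.

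At $s=0$ we have $z=0$, $\kappa=\coth\tau$, $\nu=\tanh(\tau/2)$ and $q_j=1-u_j^2$. The equations decouple into $\ell$ copies of
$$\ddot v+p_0\dot v+(1-v^2)v=0,\qquad v(0)=\beta,\quad \dot v(0)=0,$$
where $p_0=\coth\tau-2\tanh(\tau/2)$. Note that $|p_0|\le1$ for $\tau\ge1$.

Replace $1-v^2$ by $\max(1-v^2,-3)$. The nonlinearity is now globally Lipschitz. The Volterra equation corresponding to (12) therefore has a unique solution on $[0,T]$ for every $\beta$, and it depends continuously on $\beta$. For $\beta>0$ let $\vartheta(\beta)$ be its angle at $T$.

The maximum principle of Step 1 also holds for the modified equation, and the two equations agree for $|v|\le2$. Hence the product map
$$b\mapsto\big(\pi n_j-\vartheta(b_j)\big)_{j=1}^\ell$$
has the same zeros as $\Phi_T(0,\cdot)$ and agrees with it near them. All these zeros lie in $(0,1]^\ell$.

For $\beta=2$ the solution has $\dot v>0$ on $(0,T]$, so $\vartheta(2)<0$. For all small $\beta>0$ we have $|v|\le\frac12$ on $[0,T]$. By (F1) the angle always exceeds $-\pi/2$, and so
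$$\vartheta(\beta)\ge-\frac\pi2+\frac{T-1}8>\pi\max_jn_j$$
if $T$ is large. Each factor of the product map thus has degree $1$ on $(\varepsilon,2)$ for small $\varepsilon$, and so does the product.

It follows that $\mathcal Z_T$ contains a point with $s=1$ for every large $T$.

**Step 4: the limit $T\to\infty$.** Take $(1,b^i)\in\mathcal Z_{T_i}$ with $T_i\to\infty$ and $b^i\to b$. By (15), all $b_j>0$. The limiting horizon solution is admissible on $[0,\infty)$, and by Proposition 3 it tends to $(0,1,1,u^*,0)$.

By (14), all zeros of $u_j^i$ and of $u_j$ lie in $(0,\tau_1)$ for large $i$. The zeros of $u_j$ are simple, and $u_j^i\to u_j$ in $C^1[0,\tau_1]$. So $u_j$ has exactly $n_j$ zeros, and $u_j^*=(-1)^{n_j}$.

We may take $V=ye^{-\sigma}$. The function $\nu/V$ is nonincreasing and eventually positive. Therefore $\nu>0$ on $(0,\infty)$, and $\dot\nu(0)=\lim_{\tau\downarrow0}\nu/V>0$. Thus (11) defines a solution of (3) on $(r_h,\infty)$.

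The function $r(\tau)$ is even and analytic, with $\ddot r(0)>0$. Hence $\tau^2$ is an analytic function of $r$ with a simple zero at $r_h$. The functions $N=\nu^2$, $S=V/\nu$ and $u$ are even and analytic in $\tau$, so they have the properties stated in (b).

This proves Theorem A(b), apart from the rates (4).

## 6. Decay at infinity

From now on $s=1$. For an admissible solution put
$$f=\sum a_j(1-|u_j|)\ge0 .$$
Then $|q_j|\le Cf$ and $cf^2\le U\le Cf^2$. By (H),
$$\sum a_jq_j=\sum a_j(1-u_j^2)=2f+O(f^2).$$
On an interval where no $u_j$ vanishes, $\ddot f+p\dot f=\sum a_j|u_j|q_j=2f+O(f^2)$. So there is a constant $C_1$, depending only on $B$, such that
$$Lf\ge0,\qquad\text{where}\quad L=\partial_\tau^2+p\,\partial_\tau-\mu,\quad \mu=2-C_1f.\tag{16}$$
On such an interval $I$ of unit length with $|p|\le5$, (F2) gives
$$\sup_I\|\dot u\|\le C\sup_If.\tag{17}$$

**Comparison.** *Suppose $f\to0$ as $\tau\to+\infty$, or as $\tau\to-\infty$. If $h>0$ and $Lh\le0$ near that end, then $f=O(h)$ there.*

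Indeed, take a half-line on which these inequalities and (16) hold and $\mu>0$. Choose $C$ with $f\le Ch$ at its endpoint. If $f-Ch$ were positive somewhere, it would have a positive interior maximum. There $L(f-Ch)<0$, which is impossible.

Now consider any admissible solution with $z>0$ that tends to $(0,1,1,u^*,0)$, where $u^*\in\{\pm1\}^\ell$. Then $z=O(e^{-3\tau/2})$, and (10) gives $\kappa-1,\,1-\nu=O(e^{-\tau})$. Hence $re^{-\tau}$ has a positive limit, and $p=-1+O(e^{-\tau})$.

Comparison with $e^{-\tau/2}$ gives $f=O(e^{-\tau/2})$. It follows that, for large $\tau$,
$$L(e^{-\tau}-e^{-5\tau/4})=O(e^{-3\tau/2})-\big(\tfrac{13}{16}+o(1)\big)e^{-5\tau/4}<0 .$$
So $f=O(e^{-\tau})$, and $\dot u=O(e^{-\tau})$ by (17). These are the estimates for $u$ in (4).

Equations (3) now give $(rN)'=1-Q^2/r^2+O(r^{-4})$ and $S'/S=O(r^{-5})$. Integrating, and choosing the free constant factor in $V$ so that $S(\infty)=1$, we obtain (4). This completes the proof of Theorem A(b).

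## 7. The limit $r_h\downarrow Q$

### 7.1 A uniform estimate

Consider the black holes of §5, with $Q$ and the $n_j$ fixed. Integrate $(rN)'\le1-Q^2/r^2$ from $r_h$, and use $r_h+Q^2/r_h\ge2Q$. This gives $N\le(1-Q/r)^2$, so
$$\nu\le\frac{r-Q}r,\qquad (r-Q)^{\cdot}\le r-Q.\tag{18}$$

Let $I=[\tau,\tau+1]$ with $\tau\ge0$, and put $\rho=r(\tau)$. On $I$ we have $\rho\le r\le e\rho$ and $r-Q\le e(\rho-Q)$. By (6),
$$zU=1-zQ^2-\kappa\nu-\dot\nu\le\frac{2(r-Q)}r-\dot\nu .$$
Hence $\int_IzU\le(2e+1)(\rho-Q)/\rho$, and therefore
$$\int_\tau^{\tau+1}U\le e^2(2e+1)\,r(\tau)\,\big(r(\tau)-Q\big).\tag{19}$$

By (13), $U$ is Lipschitz in $\tau$, uniformly in $r_h$. So (F3) and (5) provide $r_0>Q$, independent of $r_h$, such that
$$u_j\ge\tfrac12\ \text{ for all }j,\qquad \mu\ge\tfrac32,\qquad\text{wherever }r\le r_0 .\tag{20}$$
The sign of $u_j$ here follows from $u_j(0)>0$ and continuity.

### 7.2 The limiting solution

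Take horizon radii $r_{h,i}\downarrow Q$ with $r_{h,i}<r_0$. Translate $\tau$ so that $r(0)=r_0$ for each solution. By (18), the horizon is then at $\tau=-d_i$, where
$$d_i\ge\log\frac{r_0-Q}{r_{h,i}-Q}\to\infty .$$
The bounds (13), together with $z\le r_0^{-2}e^{2|\tau|}$, give a subsequence that converges locally uniformly to an admissible solution on $\mathbb R$. This limit has $z>0$, $r\ge Q$ and $|\dot u_j|\le C_0$. It satisfies (19), (20) and
$$\kappa+\nu\le2.\tag{21}$$

Apply Proposition 3 with $\tau_0=0$ and $T_i=\infty$. By (14) and (20), all zeros stay in a fixed interval $(0,\tau_1)$. As in Step 4 of §5, the limiting $u_j$ has exactly $n_j$ zeros, and $\nu>0$ on $\mathbb R$. By §6, (4) holds.

It remains to study $\tau\to-\infty$. Since $\kappa$ and $\nu$ are bounded, (10) gives
$$\begin{aligned}0\le\kappa(\tau)-1&\le\int_{-\infty}^\tau e^{-2(\tau-\tau')}\,2zK\,d\tau',\\ 1-\nu(\tau)&=\int_{-\infty}^\tau e^{-(\tau-\tau')}\big((\kappa-1)\nu+zW\big)\,d\tau' .\end{aligned}\tag{22}$$
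All asymptotic statements in the rest of this section refer to $\tau\to-\infty$.

### 7.3 The case $Q>0$

Here $r_0^{-2}\le z\le Q^{-2}$ for $\tau\le0$. So the state is bounded on that half-line, and $\int_{-\infty}^0\nu<\infty$. As in Step 1 of Proposition 3, the functions $\nu$, $\dot u$ and $q_ju_j$ tend to zero.

By (20), $u_j\to1$ for all $j$. By (22), $\kappa\to1$, and then (7) gives $r\to Q$.

Since $p\to1$, comparison with $e^{3\tau/4}$ gives $f=O(e^{3\tau/4})$. By (17) and (22), $K$ and $\kappa-1$ are $O(e^{3\tau/2})$. Hence $Ve^{-\tau}$ has a positive limit, and (9) gives $(\nu/V)^{\cdot}=O(e^{\tau/2})$.

Thus $1/S=\nu/V$ has a finite limit, which is positive by monotonicity. It follows that $\nu\sim ce^\tau$ for some $c>0$, and
$$r-Q=\int_{-\infty}^\tau r\nu\sim Qce^\tau .$$
So $N\sim(r-Q)^2/Q^2$. This proves Theorem A(c).

### 7.4 The case $Q=0$

Put $\hat f=f/r$. For $\tau\le0$, (16) and (9) give
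$$\ddot{\hat f}+\kappa\dot{\hat f}\ge\big(\mu-2\nu(\kappa-\nu)+2zK\big)\hat f\ge\tfrac12\hat f .$$
The last step uses (20) and the bound $2\nu(\kappa-\nu)\le4\nu(1-\nu)\le1$, which follows from (21).

By (19), every unit interval contains a point where $U\le Cr^2$, and hence where $\hat f\le C$. So for each $\varepsilon>0$ the function
$$\hat f-\hat f(0)e^{\tau/5}-\varepsilon e^{-\tau/5}$$
is negative at $0$ and along a sequence tending to $-\infty$. Since $1\le\kappa\le2$, we have $(\partial_\tau^2+\kappa\partial_\tau-\frac12)e^{\pm\tau/5}<0$. The displayed function therefore has no positive local maximum, and so it is nonpositive on $(-\infty,0]$. Letting $\varepsilon\downarrow0$ gives $\hat f=O(e^{\tau/5})$.

By (17), $zK$ and $zU$ are $O(e^{2\tau/5})$. By (22), so are $\kappa-1$ and $1-\nu$. Consequently $re^{-\tau}$ has a positive limit, and
$$p=-1+O(e^{2\tau/5}),\qquad \mu=2+O(e^{6\tau/5}).$$
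Thus, near $-\infty$,
$$L(e^{2\tau}-e^{11\tau/5})=O(e^{12\tau/5})-\big(\tfrac{16}{25}+o(1)\big)e^{11\tau/5}<0 .$$
Comparison gives $f=O(e^{2\tau})$. Using (17) and (22) once more, we conclude that
$$1-u_j,\quad \dot u_j,\quad \kappa-1,\quad 1-\nu\quad\text{are all }O(e^{2\tau}).\tag{23}$$

## 8. Smoothness at the centre

We now finish the proof of Theorem A(a), for the solution of §7.4.

**Coordinates.** Use $x=e^\tau\omega\in\mathbb R^3\setminus\{0\}$, with $\omega\in S^2$. Then
$$g=-e^{2\chi}dt^2+e^{2\psi}|dx|^2,\qquad \psi=\log r-\tau,\quad \chi=\log V .$$
Here $\dot\psi=\nu-1$ and $\dot\chi=\kappa-\nu$. By (23), $\psi$ and $\chi$ extend to Lipschitz functions near $x=0$.

**Gauge.** Let $X^0,Y^0,\mathcal A^0$ be the values of $X,Y,\mathcal A$ at $u=(1,\dots,1)$. By (1), $X^0,Y^0,Z$ satisfy the standard relations of $\mathfrak{su}(2)$, so they define a homomorphism $SU(2)\to G$. For $k=\exp(\phi Z)\exp(\theta X^0)$ we have $k^{-1}dk=\mathcal A^0$. Hence $\mathcal A$ is gauge equivalent to
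$$A=\operatorname{Ad}_k(\mathcal A-\mathcal A^0)=\sum\sqrt{\lambda_j}\,(u_j-1)\,\eta_j,\qquad \eta_j=\operatorname{Ad}_k(X_j\,d\theta+Y_j\sin\theta\,d\phi).$$

We can write $\eta_j=\operatorname{Ad}_k\Lambda_j(k^{-1}dk)$, where the linear map $\Lambda_j$ sends $X^0,Y^0,Z$ to $X_j,Y_j,0$. This map commutes with $\operatorname{ad}Z$. The expression is therefore unchanged when $k$ is replaced by $k\exp(\beta Z)$, for any function $\beta$. So $\eta_j$ is a smooth form on all of $S^2=SU(2)/U(1)$.

It is also divergence free, because by (1)
$$\begin{aligned}&\partial_\theta(\sin\theta\operatorname{Ad}_kX_j)+\partial_\phi(\operatorname{Ad}_kY_j)\\&\qquad=\operatorname{Ad}_k\Big(\cos\theta\,\big(X_j+[Z,Y_j]\big)+\sin\theta\,\big([X^0,X_j]+[Y^0,Y_j]\big)\Big)=0 .\end{aligned}$$

Thus $A=A_a\,dx^a$ is smooth on $\mathbb R^3\setminus\{0\}$ and satisfies $\partial_aA_a=0$. By (23), $A=O(|x|)$ and $\nabla A=O(1)$. So $A$ also extends to a Lipschitz function near $0$.

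**Elliptic regularity.** Let $F$ be the curvature of $A$, and put $\mathcal E=\sum_{a<b}|F_{ab}|^2=e^{-4\tau}(2K+U)$. On radial functions the Euclidean Laplacian is $e^{-2\tau}(\partial_\tau^2+\partial_\tau)$. So for $x\neq0$, (6) and (9) give
$$\Delta\psi=-\tfrac12|\nabla\psi|^2-\tfrac12e^{-2\psi}\mathcal E,\qquad \Delta\chi=-\nabla(\psi+\chi)\cdot\nabla\chi+e^{-2\psi}\mathcal E .$$
The Yang–Mills equation $D_a(e^{\chi-\psi}F_{ab})=0$ becomes
$$\Delta A_b=-[A_a,\partial_aA_b+F_{ab}]-\partial_a(\chi-\psi)\,F_{ab}.$$

The unknowns have bounded gradients, so their fluxes through small spheres about $0$ tend to zero. These equations therefore hold across $0$ in the sense of distributions.

Their right sides are smooth functions of the unknowns and their first derivatives, and so are bounded. Interior $L^p$ estimates give $C^{1,\alpha}$ regularity, and repeated Schauder estimates give $C^\infty$. The EYM equations hold at $x=0$ by continuity. This completes the proof of Theorem A. ∎

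## 9. Proof of Theorem B

Suppose that $q_j(u(r))\equiv q_k(u(r))$ for some $j\ne k$. By (3), $SN(u_j'u_k-u_ju_k')$ is constant, and by (4) the constant is zero. Then $u_j$ and $u_k$ are proportional, which contradicts $n_j\ne n_k$. Also, no $u_j$ is constant, since $n_j\ge1$.

By analyticity, there is a radius at which the numbers $q_j$ are pairwise distinct and all $u_j'$ are nonzero. Let $\mathfrak k\subset\mathfrak g$ be the holonomy algebra at a point of this radius off the polar axis, in the gauge (2). It contains the curvature values $X'$, $Y'$ and $H$ at that point. Hence $\mathfrak k_{\mathbb C}$ contains
$$iX'-Y'=\sum\sqrt{\lambda_j}\,u_j'\,e_j^+$$
and is invariant under $\operatorname{ad}H$.

We have $[H,e_j^+]=-iq_je_j^+$, and these eigenvalues are distinct. So each $e_j^+$ lies in $\mathfrak k_{\mathbb C}$, and by conjugation so does each $e_j^-$. These elements generate $\mathfrak g_{\mathbb C}$, so $\mathfrak k=\mathfrak g$. Since $G$ is connected, the holonomy group is $G$.

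Finally, these solitons include infinitely many different metrics of the form (2). By (3), the pair $(N,S)$ determines the function $U(u(r))$, which tends to zero as $r\to0$ and as $r\to\infty$. By (5), it therefore determines a compact subinterval of $(0,\infty)$ containing all zeros of all $u_j$. It also determines $p$, while the $q_j$ are uniformly bounded. The formula for $\dot\alpha$ in (F1) then bounds the number of zeros. So each pair $(N,S)$ arises from only finitely many node vectors. ∎
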